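# Optimal clustering above the spectral threshold in the large signal-plus-noise model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ observations from a mixture of $K$ Gaussian distributions in dimension $M$, where $M/N\to\phi$. For equally likely, equidistant clusters we construct a polynomial-time procedure, started from the spiked singular vectors, that attains the Bayes optimal clustering accuracy at every signal strength above the BBP threshold. This holds when $K\le 4+2\phi^{-1/2}$, and also whenever $K$ exceeds an absolute constant. In the first case there is no statistical–computational gap at any signal strength, as Lesieur et al. predicted in 2016. For arbitrary mixing weights $p$, we show that the BBP threshold is the limit of detection for every configuration of the centres if and only if a third-moment functional satisfies $\Lambda(p)\le 2+2\phi^{-1/2}$. The proofs rest on two inequalities for finite-dimensional Gaussian channels.

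## 1. Introduction

A sample from a mixture can be arranged as a signal-plus-noise matrix. The signal has bounded rank, and its columns are the centres of the clusters to which the observations belong. When dimension and sample size are comparable, the signal produces spiked singular values exactly when it exceeds the BBP threshold [1]. Lin, Pan, Zhao and Zhou [11] found the joint law of these spikes and used them to test for mean heterogeneity.

That analysis leaves two questions. When the spikes are visible, can the clusters be recovered efficiently with the smallest possible error? When they are not visible, could another method still succeed? This paper addresses both.

### 1.1. Related works

Lesieur et al. [10] studied balanced mixtures by the cavity method. They predicted that message passing is Bayes optimal above the BBP threshold, and that a computational gap opens below it exactly when $K>4+2\sqrt{N/M}$. This constant comes from a Taylor expansion of their fixed-point equation at zero. The global behaviour of the equation was examined numerically.

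The limiting mutual information has since been established [13, 19], and message passing with spectral initialization has been analysed [14]. These results describe the optimal and the algorithmic performance by fixed points of the same equation. They do not show that the two fixed points coincide. For two balanced classes this follows from a concavity property proved in [7]. We know of no proof for $K\ge3$.

Moment methods bound the detection threshold from both sides, but the bounds do not match in general [3]. Spectral clustering is rate optimal when the separation diverges [12]. For computational lower bounds see [6].

The same Gaussian channel governs block models of large degree. Sharpness of the spectral threshold for three and four balanced communities is studied in [16, 18, 20]. Two unequal communities are studied in [5], and uniqueness of the fixed point at high signal strength in [9].

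### 1.2. Overview of results

Theorem 2.1 gives a polynomial-time procedure with Bayes optimal accuracy. Its main input is a bound on the logarithmic derivative of the overlap function of the $K$-ary Gaussian channel. We write this function as the Laplace transform, in the variable $K$, of a single concave function. The bound then follows from a pointwise inequality that does not involve $K$.

Theorem 3.1 decides, for arbitrary weights, whether the BBP threshold can be beaten. Here we bound mutual information from below by an entropic transport cost, using a submartingale along stochastic localization [8]. Other inequalities between information and constrained transport appear in [2].

Section 4 deduces both theorems from the two channel inequalities, which are proved in the Supplementary Material.

**Notation.** We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\preceq$ for the positive semidefinite order, $\Phi$ for the standard normal distribution function, and KL for relative entropy.

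## 2. Main results

### 2.1. Assumptions

**Assumption 1.** The number $K\ge2$ and the positive weights $p=(p_1,\dots,p_K)$ are fixed, and $M/N\to\phi\in(0,\infty)$. We put $n=K-1$ and $a=\phi^{-1/2}$.

**Assumption 2.** We observe $c_{J_\mu}+\Sigma^{1/2}w_\mu$ for $\mu\le N$. The labels $J_\mu$ are i.i.d. with law $p$, the $w_\mu$ are independent standard Gaussian vectors, $\Sigma\succ0$ is known, and $\sum_kp_kc_k=0$.

Fix $v_1,\dots,v_K\in\mathbb R^n$ with $\sum p_kv_k=0$ and $\sum p_kv_kv_k^\top=I$. Then $v_i\cdot v_j=\delta_{ij}/p_i-1$. Every configuration of centres can be written as $\Sigma^{-1/2}c_k=Uv_k$, so the whitened data matrix is
$$Y=UV^\top+W,$$
where $V$ has rows $v_{J_\mu}$ and $W$ is a standard Gaussian matrix.

**Assumption 3.** The rows of $U$ are i.i.d. $N(0,\sqrt\phi\,D/M)$, independent of $(V,W)$, for a fixed $D\succeq0$.

Thus $U^\top U\to\sqrt\phi D$ fixes the geometry of the centres, while their orientation is unknown. A spiked singular value appears if and only if $\|D\|>1$. The model is called *balanced* if $p_k=1/K$ and $D=\theta I$. Estimators may use $p$ and $D$.

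For $R\succeq0$, consider the observation $R^{1/2}v_J+g$, where $J\sim p$ and $g\sim N(0,I_n)$. Let $\bar v$ be the posterior mean of $v_J$, and set
$$\psi(R)=\mathrm{KL}\big(R^{1/2}v_J+g\,\|\,g\big),\qquad F(R)=\mathbb E\,\bar v\bar v^\top .$$
It is standard that $\psi$ is convex, $\nabla\psi=F/2$, $F$ is increasing and $F\prec I$; see [19]. For equal weights, $F(rI)=\mathsf q(r)I$ for a scalar function $\mathsf q$.

### 2.2. Optimal clustering

The accuracy $\mathrm{Acc}(\hat J)$ of an estimator is the fraction of correct labels, maximized over permutations of the $K$ names.

**Theorem 2.1** (optimal clustering in polynomial time). *There is an absolute constant $K_0$ such that the following holds. Consider the balanced model with $\theta>1$, and suppose that*
$$K\le4+2a\theta\qquad\text{or}\qquad K\ge K_0 .$$
*Then the equations*
$$q=\mathsf q(r),\qquad r=\frac{\theta^2q}{1+a\theta q}\tag{2.1}$$
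*have exactly one solution $(q_*,r_*)$ with $q_*>0$. Put $\mathsf A_*=\int\Phi(x+\sqrt{Kr_*})^{K-1}\,d\Phi(x)$.*

1. *Every estimator satisfies $\mathrm{Acc}(\hat J)\le\mathsf A_*+o_{\mathbb P}(1)$.*
2. *There is an estimator, computable in polynomial time, with $\mathrm{Acc}(\hat J)\to\mathsf A_*$ in probability.*

**Corollary 2.2.** *In the balanced model with $K\le4+2a$, the Bayes optimal accuracy is attained in polynomial time for every $\theta>0$. It equals $1/K$ for $\theta\le1$ and $\mathsf A_*$ for $\theta>1$. If $K>4+2a$, it exceeds $1/K$ for some $\theta<1$.*

In particular, two, three or four balanced clusters never give a computational gap, whatever the aspect ratio. For large $K$, any gap is confined to signals at or below the BBP threshold. The key estimate is the following.

**Proposition 2.3.** *For all $K\ge2$ and $r>0$,*
$$r\mathsf q'(r)<\mathsf q(r)+\tfrac12(K-4)_+\,\mathsf q(r)^2.\tag{2.2}$$
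*For $K\ge K_0$ and $r>0$, also*
$$r\mathsf q'(r)<\mathsf q(r)\max\{1,\mathsf q(r)/r\}.\tag{2.3}$$

**Remark 2.4.** Theorem 2.1 leaves open the range $5\le K<K_0$, $1<\theta<(K-4)/(2a)$. Proving (2.3) for these finitely many $K$ would close it. We have not computed $K_0$, and we prove no computational lower bound. The constants in the running time are large.

## 3. Detection of mean heterogeneity

We return to general $p$ and $D$. Let $\mathbb P_1$ be the law of $Y$ and $\mathbb P_0$ the law of $W$. The largest singular value distinguishes them consistently when $\|D\|>1$. For independent $J,J'\sim p$, define
$$\Lambda(p)=\max_{A\succeq0,\ A\ne0}\frac{\mathbb E\,(v_J^\top Av_{J'})^3}{\operatorname{tr}A^3}.$$
With unequal weights we measure clustering by
$$\mathrm{Ov}(\hat J)=\max_{k,l}\Big|\frac1N\sum_\mu\mathbf 1(\hat J_\mu=l)\big(\mathbf 1(J_\mu=k)-p_k\big)\Big|.$$

**Theorem 3.1** (exact criterion).

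1. *Suppose $\Lambda(p)\le2+2a$. If $\|D\|\le1$, then $\mathbb E\,\mathrm{Ov}(\hat J)\to0$ for every estimator. If $\|D\|<1$, then $\mathbb P_1$ is contiguous to $\mathbb P_0$, so no test is consistent.*
2. *Suppose $\Lambda(p)>2+2a$. Then there is $\theta<1$ such that, for $D=\theta I$, some test is consistent and some estimator has $\liminf\mathbb E\,\mathrm{Ov}(\hat J)>0$.*

**Remark 3.2.** For two clusters, $\Lambda=1/(p_1p_2)-4$. For equal weights, $\Lambda=K-2$ (Lemma S.2).

The theorem follows from a sharp entropy inequality. For $0\le r<1/a$, put $\psi_a(r)=\frac12\int_0^r t(1-at)^{-1}dt$.

**Proposition 3.3.** *If $\Lambda(p)\le2+2a$, then $\psi(R)<\operatorname{tr}\psi_a(R)$ for every nonzero $R\succeq0$ with $aR\prec I$. If $\Lambda(p)>2+2a$, the reverse strict inequality holds for some such $R$.*

## 4. Proof of the main results

### 4.1. Variational formula

Define
$$\psi^*(Q)=\sup_{R\succeq0}\{\tfrac12\operatorname{tr}QR-\psi(R)\},\qquad g_a(q)=\frac{aq-\log(1+aq)}{2a^2},$$
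and $\Gamma_D(Q)=\operatorname{tr}g_a(D^{1/2}QD^{1/2})$. The function $\Gamma_D$ is convex and increasing.

**Proposition 4.1** (Reeves [19]). *Let $W'$ be an independent $N\times N$ standard Gaussian matrix, and let $\gamma\ge0$. Then*
$$\lim\frac1N\mathrm{KL}\Big(\big(Y,\sqrt{\gamma/N}\,VV^\top+W'\big)\,\Big\|\,(W,W')\Big)=\max_{0\preceq Q\preceq I}\Big\{\Gamma_D(Q)+\frac\gamma2\operatorname{tr}Q^2-\psi^*(Q)\Big\}.$$

This is Theorem 1 of [19], applied to the block-diagonal matrix formed by the two factors. The Gaussian factor is truncated as in the proof of Corollary 1 there. The resulting formula maximizes
$$\tfrac12\operatorname{tr}QQ'+\tfrac\gamma2\operatorname{tr}Q^2-\psi^*(Q)-\Gamma_D^*(Q')$$
over two overlap matrices, and the maximum over $Q'$ produces $\Gamma_D(Q)$.

For $\gamma=0$, write $\mathcal F(D)$ for the maximum and $\mathcal Q$ for the set of maximizers. Put $\mathcal M=\mathbb E[VV^\top\mid Y]$.

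**Lemma 4.2.** *We have $\limsup N^{-2}\,\mathbb E\|\mathcal M\|_F^2\le\max_{Q\in\mathcal Q}\operatorname{tr}Q^2$. Every $Q\in\mathcal Q$ satisfies $Q\preceq F(2\nabla\Gamma_D(Q))$.*

*Proof.* The normalized divergence in Proposition 4.1 is convex in $\gamma$. By the I-MMSE relation, its derivative at zero is $\mathbb E\|\mathcal M\|_F^2/(2N^2)$. The right derivative of the limit is $\frac12\max_{\mathcal Q}\operatorname{tr}Q^2$. This gives the first claim.

Let $Q\in\mathcal Q$ and $R=2\nabla\Gamma_D(Q)\succeq0$. By convexity of $\Gamma_D$, the matrix $Q$ also maximizes $\frac12\operatorname{tr}RQ'-\psi^*(Q')$, whose maximum is $\psi(R)$. Hence $\psi(R')\ge\psi(R)+\frac12\operatorname{tr}(R'-R)Q$ for all $R'\succeq0$. Differentiating in positive semidefinite directions gives $F(R)\succeq Q$. ∎

### 4.2. The fixed point

Assume the hypotheses of Theorem 2.1 in this subsection and the next two. Let
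$$\mathsf T(q)=\mathsf q\big(\theta^2q/(1+a\theta q)\big).$$
This map is increasing, with $\mathsf T(0)=0$, $\mathsf T'(0)=\theta^2>1$ and $\mathsf T(1)<1$. At a positive fixed point,
$$\mathsf T'(q)=\frac{r\mathsf q'(r)}{q(1+a\theta q)},\qquad 1+a\theta q=\frac{\theta^2q}{r}>\max\{1,q/r\}.$$
So $\mathsf T'(q)<1$, by (2.2) if $K\le4+2a\theta$ and by (2.3) if $K\ge K_0$. Therefore the positive fixed point $q_*$ is unique, and the iterates of $\mathsf T$ converge to it from every point of $(0,1]$.

For $D=\theta I$ we have $2\nabla\Gamma_D(Q)=\theta^2Q(I+a\theta Q)^{-1}$. Lemma 4.2 and monotonicity of $F$ give $\|Q\|\le\mathsf T(\|Q\|)$, and hence $\|Q\|\le q_*$, for $Q\in\mathcal Q$. Consequently
$$\limsup N^{-2}\,\mathbb E\|\mathcal M\|_F^2\le nq_*^2.\tag{4.1}$$

### 4.3. The procedure

We follow the message passing recursion of [10], but obtain independence by holding out blocks of data. Holding out data and then aligning the resulting estimates is an idea from [15].

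**Initialization.** Given $V$, the rows of $Y$ are a sample from a spiked covariance model. We use the following facts [4, Section 2].

- The top $n$ eigenvalues of $Y^\top Y/M$ converge to $(1+a\theta)(1+a/\theta)$, and the next converges to $(1+a)^2$.
- The projection $P$ onto the top $n$ eigenvectors satisfies $V^\top PV/N\to q_0I$, where $q_0=(\theta^2-1)/(\theta^2+a\theta)>0$.

Let the columns of $\Xi\in\mathbb R^{N\times n}$ span the range of $P$, with $\Xi^\top\Xi=q_0NI$. Choose $O$ from a $(1/\log N)$-net of the orthogonal group to maximize $\sum_{k,\mu}(\Xi Ov_k)_\mu^3$. Put $X^{\rm ref}=\Xi O$. We claim that
$$X^{\rm ref}=PV\big(\Pi+o_{\mathbb P}(1)\big)\tag{4.2}$$
for a random orthogonal matrix $\Pi$ that permutes the $v_k$.

Indeed, $X^{\rm ref}=PVO'$ with $O'$ asymptotically orthogonal, which settles the case $K=2$. Let $K\ge3$. The law of $P$ is invariant under rotations fixing the columns of $V$. So we may write $PV=VA_1+GA_2$, with $G$ an independent standard Gaussian matrix, $A_1\to q_0I$ and $A_2$ bounded in probability. The empirical third moments of the rows of $PV$ therefore converge to $q_0^3\,\mathbb Ev_J^{\otimes3}$.

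It follows that $O'$ asymptotically maximizes $\sum_k\mathbb E(v_J\cdot O'v_k)^3$. On a centred sphere, $x\mapsto\mathbb E(v_J\cdot x)^3$ is maximal exactly in the directions $v_k$, because at a critical point $v_J\cdot x$ takes only two values. This proves (4.2).

**Iteration.** Fix a depth $\ell$ and an integer $m\gg\ell$. Split the rows of $Y$ into $m$ nearly equal blocks, and likewise the columns. A *subarray* $\mathcal A$ is obtained by deleting some blocks. Let $P_{\mathcal A}$ project onto its top $n$ right singular vectors, extended by zero. Set
$$q_{j+1}=\mathsf T(q_j),\quad r_j=\frac{\theta^2q_j}{1+a\theta q_j},\quad\alpha_j=\frac{a\theta}{1+a\theta q_j},\quad\eta(z)=\frac{\sum_kv_ke^{z\cdot v_k}}{\sum_ke^{z\cdot v_k}}.$$
The function $\eta$ is the posterior mean in the channel $z=rv_J+\sqrt r\,g$, for every $r>0$.

Start from $X^0(\mathcal A)=P_{\mathcal A}X^{\rm ref}$. For each row block $\mathsf I$ and each column block $\mathsf L$ of $\mathcal A$, define recursively
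$$\hat U^j(\mathcal A)_{\mathsf I}=\frac{\alpha_j}{N}\,Y_{\mathsf I,\mathcal A}\,X^j(\mathcal A\setminus\mathsf I),\qquad X^{j+1}(\mathcal A)_{\mathsf L}=\eta\big(Y_{\mathcal A,\mathsf L}^\top\,\hat U^j(\mathcal A\setminus\mathsf L)\big).$$
Here $\eta$ acts row by row. The output is $X=X^\ell$ on the full array. Its rows are $\eta(z_\mu)$, and we set $\hat J_\mu=\arg\max_kz_\mu\cdot v_k$. The recursion requires at most $m^{2\ell}$ further singular value decompositions.

**Lemma 4.3.** *One can let $\ell,m\to\infty$ so slowly that the running time is polynomial and the empirical law of $(\Pi^\top v_{J_\mu},z_\mu)$ converges weakly, in probability, to the law of $(v_J,\ r_*v_J+\sqrt{r_*}\,g)$.*

*Proof.* Fix $\ell$ and $m$. All statements below hold with probability tending to one, and constants may depend on $\ell$ but not on $m$.

For a subarray at the bottom of the recursion, the limits quoted above change by $O(1/m)$. Thus every unit vector $\xi$ in the range of $P_{\mathcal A}$ has $\|Y\xi\|^2/M$ within $O(1/m)$ of the top eigenvalue. The spectral gap gives $\|P_{\mathcal A}-P\|\le Cm^{-1/2}$. By (4.2),
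$$X^0(\mathcal A)=P_{\mathcal A}V\,\Omega_{\mathcal A}\Pi,\qquad\|\Omega_{\mathcal A}-I\|\le Cm^{-1/2}.$$
The recursion commutes with $\Pi$, so we may take $\Pi=I$.

Suppose first that the matrices $\Omega_{\mathcal A}$ are deterministic. Then $X^j(\mathcal A)$ and $\hat U^j(\mathcal A)$ depend only on the entries and labels within $\mathcal A$. We show by induction that, up to errors $O(m^{-1/2})$,
$$X^{j\top}V/N\approx X^{j\top}X^j/N\approx q_jI,\qquad\hat U^{j\top}U\approx\hat U^{j\top}\hat U^j\approx r_jI.$$

The first statement holds for $j=0$. Assume it for $j$, and condition on $V$ and on the data outside the row block $\mathsf I$. The rows of $\hat U^j$ in that block are then i.i.d., equal to
$$\alpha_j\big[(X^{j\top}V/N)u_i+X^{j\top}W_{i\cdot}^\top/N\big].$$
Apply the law of large numbers in each block and sum over the $m-O(\ell)$ blocks. This gives the second statement, because
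$$\alpha_jq_j\theta\sqrt\phi=\alpha_j^2\big(q_j^2\theta\sqrt\phi+\phi q_j\big)=r_j .$$

Next condition on $U$ and on the data and labels outside the column block $\mathsf L$. The pairs $(v_{J_\mu},z_\mu)$ in that block are i.i.d., and given its label $z_\mu$ has law $N(\hat U^{j\top}Uv_{J_\mu},\hat U^{j\top}\hat U^j)$. Their empirical law is therefore within $O(m^{-1/2})$, in bounded Lipschitz distance, of the law of $(v_J,r_jv_J+\sqrt{r_j}g)$. This gives the first statement for $j+1$.

On the event $\|Y\|\le C\sqrt N$, the matrix with rows $z_\mu/\sqrt N$ is a Lipschitz function of the finitely many $\Omega_{\mathcal A}$. The Lipschitz constant depends on $\ell$ and $m$ but not on $N$. A finite net extends the conclusion to all admissible $\Omega_{\mathcal A}$ at once, including the random ones. Finally $r_j\to r_*$, and a diagonal argument completes the proof. ∎

### 4.4. Proof of Theorem 2.1

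Up to a common shift, the scores $(r_*v_J+\sqrt{r_*}g)\cdot v_k$ are distributed as $Kr_*\mathbf 1(J=k)+\sqrt{Kr_*}\,g_k$, with independent standard normal $g_k$. So the Bayes accuracy in this channel is $\mathsf A_*$. By Lemma 4.3, the accuracy of our procedure is at least $\mathsf A_*-o_{\mathbb P}(1)$. It remains to prove part 1.

Lemma 4.3 gives $X^\top X/N\to q_*I$ and $X^\top V\Pi/N\to q_*I$. The rows of $X$ are bounded, so (4.1) yields
$$\mathbb E\|\mathcal M-XX^\top\|_F^2=\mathbb E\|\mathcal M\|_F^2-2\,\mathbb E\|X^\top V\|_F^2+\mathbb E\|X^\top X\|_F^2=o(N^2).$$

Let $x\in\{0,1\}^N$ be any function of the data. Write $x=X\beta+x^\perp$ with $X^\top x^\perp=0$. Then $\beta=O_{\mathbb P}(1)$ and
$$\mathbb E\|V^\top x^\perp\|^2=\mathbb E\,x^{\perp\top}(\mathcal M-XX^\top)x^\perp=o(N^2).$$
It follows that $x^\top(V\Pi-X)=o_{\mathbb P}(N)$.

Apply this to the indicators of the clusters produced by an arbitrary estimator. Since $\mathbf 1(J=k)=(1+v_k\cdot v_J)/K$, we obtain
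$$\mathrm{Acc}(\hat J)\le\frac1N\sum_\mu\max_k\frac{1+v_k\cdot\eta(z_\mu)}K+o_{\mathbb P}(1).$$
The summand is the largest posterior probability in the limiting channel. By Lemma 4.3 the right side tends to $\mathsf A_*$. ∎

### 4.5. Proof of Theorem 3.1 and Corollary 2.2

We have $g_a(q)=\max_r\{qr/2-\psi_a(r)\}$, attained at $r=q/(1+aq)$. Let $V'$ denote a sample from the posterior of $V$, so that $\mathbb E\|V^\top V'\|_F^2=\mathbb E\|\mathcal M\|_F^2$.

*Part 1.* Let $\|D\|\le1$ and $Q\neq0$. Proposition 3.3 with $R=Q(I+aQ)^{-1}$ gives
$$\psi^*(Q)>\operatorname{tr}g_a(Q)\ge\Gamma_D(Q).$$
So $\mathcal Q=\{0\}$, and $\mathbb E\|\mathcal M\|_F^2=o(N^2)$ by Lemma 4.2. For a data-dependent $x\in\{0,1\}^N$,
$$\mathbb E\|V^\top x\|^2=\mathbb E\,x^\top\mathcal Mx=o(N^2).$$
Since $\mathbf 1(J=k)-p_k=p_k\,v_k\cdot v_J$, this proves $\mathbb E\,\mathrm{Ov}\to0$.

For contiguity we use a truncation of the kind used in [17]. The likelihood ratio $L=d\mathbb P_1/d\mathbb P_0$ is an average over label matrices $V''$ drawn from the prior. Let $L^\circ$ be the contribution of those with $\|V^\top V''\|_F\le\varepsilon N$. The ratio $L^\circ/L$ is a posterior probability, and it tends to one under the mixture model.

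Integrating out the Gaussian factors gives, for independent $V$ and $V''$,
$$\mathbb EL^\circ=\mathbb E\big[\det(I-ZZ^\top)^{-M/2};\ \|V^\top V''\|_F\le\varepsilon N\big],\qquad Z=\frac{\sqrt\phi}MD^{1/2}V^\top V''D^{1/2}.$$
Fix $\|D\|^2<c<c'<1$. For small $\varepsilon$ and large $N$, the integrand is at most $\exp(c\|V^\top V''\|_F^2/2N)$.

The matrix $V^\top V''$ is a sum of $N$ i.i.d. bounded, centred, isotropic vectors in $\mathbb R^{n^2}$. If $\varepsilon$ is small enough, Bernstein's inequality and a net give
$$\mathbb P(\|V^\top V''\|_F\ge t\sqrt N)\le Ce^{-c't^2/2}\qquad\text{for }t\le\varepsilon\sqrt N.$$
Thus $\mathbb EL^\circ=O(1)$. So $L$ is tight under $\mathbb P_1$, which implies contiguity.

*Part 2.* Take $R$ with $\psi(R)>\operatorname{tr}\psi_a(R)$, and put $Q=F(R)$. Convexity gives $\psi^*(Q)=\frac12\operatorname{tr}QR-\psi(R)$. Von Neumann's trace inequality gives $\operatorname{tr}g_a(Q)\ge\frac12\operatorname{tr}QR-\operatorname{tr}\psi_a(R)$. Hence $\mathcal F(I)>0$, and by continuity $\mathcal F:=\mathcal F(\theta I)>0$ for some $\theta<1$.

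Write $S=UV^\top$. The function $\log L$ is convex with gradient $\mathbb E[S\mid Y]$, whose columns have bounded moments. The Gaussian Poincaré inequality in $(U,W)$ and the Efron–Stein inequality in the labels give $\operatorname{Var}_1(\log L)=O(N)$. So $\log L/N\to\mathcal F$ under $\mathbb P_1$. Markov's inequality gives $\mathbb P_0(\log L>N\mathcal F/2)\le e^{-N\mathcal F/2}$, and the likelihood ratio test is consistent.

For a posterior sample $S'=U'V'^\top$, the I-MMSE relation gives $\mathbb E\langle S,S'\rangle\ge2\,\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\ge cN$. On the other hand,
$$|\langle S,S'\rangle|\le C\|U\|\|U'\|\,\|V^\top V'\|_F\le C'N\|U\|\|U'\|\,\mathrm{Ov}(J'),$$
where $J'$ denotes the sampled labels. Hence $\liminf\mathbb E\,\mathrm{Ov}(J')>0$. ∎

For equal weights, $\mathrm{Acc}-1/K$ and $\mathrm{Ov}$ are comparable up to $o_{\mathbb P}(1)$, because centred permutation matrices span the matrices with zero row and column sums. Corollary 2.2 now follows from the two theorems and $\Lambda=K-2$. ∎

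# Supplementary Material

## S.1. Proof of Proposition 2.3

### S.1.1. A one-dimensional representation

Put $s=Kr$. Let $\zeta_j=e^{\sqrt sg_j-s/2}$ be i.i.d., and let $\varphi(\lambda)=\mathbb Ee^{-\lambda\zeta_1}$. Then
$$-\varphi'(\lambda)=\varphi(\lambda e^s),\qquad\partial_s\varphi=\tfrac12\lambda^2\varphi''.$$
Under pure noise the likelihood ratio of the channel is $K^{-1}\sum\zeta_j$, and the posterior is $\pi_j=\zeta_j/\sum_k\zeta_k$. Since $|\bar v|^2=K\sum\pi_j^2-1$, a change of measure gives
$$1-\mathsf q=K\,\mathbb E\frac{\zeta_1\zeta_2}{\sum_k\zeta_k}=K\int_0^\infty\varphi'(\lambda)^2\varphi(\lambda)^{K-2}\,d\lambda.\tag{S.1}$$

For $t\in\mathbb R$ define
$$x(t)=-\log\varphi(e^{st}),\qquad\delta(t)=x(t+1)-x(t),\qquad y(t)=x'(t)=s\,e^{st-\delta(t)}.$$
Write $y_j=y(t+j)$. We regard $\delta$, $f=1-e^{-\delta}$ and
$$u=\partial_x\delta=y_1/y_0-1$$
as functions of $(s,x)$, with $x\in(0,\infty)$. None of them depends on $K$. Let $\mathsf E$ denote integration against $Ke^{-Kx}dx$. Then (S.1) reads
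$$\mathsf q=\mathsf Ef .$$

**Lemma S.1.** *Let $\sigma=\log(1+u)$ and $\chi(y)=\frac12\big(y+\frac y{1+y}\big)$. The function $\delta$ is increasing and concave in $x$, and vanishes at $x=0$. Moreover*
$$\sigma\le s\le\sigma+u\delta,\qquad 0\le s\,\partial_s\delta\le\chi\Big(\frac{\sigma\,\delta}{1-e^{-\sigma}}\Big).$$

*Proof.* Substituting $\xi=st+\log\zeta_1$ gives
$$x(t)=\frac s2\big(t-\tfrac12\big)^2-\log\int e^{(t-1/2)\xi-e^\xi-\xi^2/2s}\,d\xi+\text{const}.$$
So $-x'''(t)$ is the third central moment of the density $\varrho$ proportional to the integrand. We check its sign by the usual single-crossing argument.

Let $\bar\xi$ be the mean of $\varrho$. The function $\log\varrho(\bar\xi-w)-\log\varrho(\bar\xi+w)$ equals $2e^{\bar\xi}\sinh w$ plus a multiple of $w$. So for $w>0$, the difference $\varrho(\bar\xi-w)-\varrho(\bar\xi+w)$ changes sign at most once, from negative to positive. Its integral against $w$ is zero, and hence its integral against $w^3$ is nonnegative. Therefore $x'''\ge0$, that is, $y$ is convex.

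Since $y>0$ and $y(-\infty)=0$, the function $y$ is increasing. The formula for $y$ gives
$$y'/y=s-(y_1-y_0).\tag{S.2}$$
The right side is decreasing, so $y$ is log-concave. Thus $u$ is positive and decreasing, and $\delta$ is concave in $x$. Also $y_1-y_0\ge y'$, so (S.2) implies $y'\le sy/(1+y)$.

Next, $\sigma=s-[\delta(t+1)-\delta(t)]$. The bracket is the increment of $\delta$ between $x$ and $x+\delta$, so it lies in $[0,u\delta]$. This proves the first pair of inequalities.

At fixed $\lambda=e^{st}$ we have
$$\partial_s(-\log\varphi)=-\frac{y_0y_1}{2s^2},\qquad\lambda\partial_\lambda(-\log\varphi)=\frac{y_0}s.$$
Holding $x$ fixed therefore forces $\partial_s\log\lambda=y_1/(2s)$. Differentiating $x+\delta=-\log\varphi(\lambda e^s)$ and using (S.2), we get
$$s\,\partial_s\delta=y_1\Big(1+\frac{y_1}{2s}\Big)-\frac{y_1y_2}{2s}=\frac12\Big(y_1+\frac{y'(t+1)}s\Big)\le\chi(y_1).$$
Finally, log-concavity gives $\delta=\int_t^{t+1}y\ge y_1(1-e^{-\sigma})/\sigma$. ∎

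In particular $\partial_sf$ is bounded, locally uniformly in $s$, and $r\mathsf q'=\mathsf E[s\,\partial_sf]$.

### S.1.2. Proof of (2.2)

Define
$$A(\delta)=\delta-\frac{\delta^2}{2(1+\delta)^2},\qquad B(\delta)=\frac{1+A-A'}4=\frac{\delta(4+5\delta+5\delta^2+2\delta^3)}{8(1+\delta)^3}.$$
Direct computation gives
$$A-\chi=\frac{\delta^3}{2(1+\delta)^2},\qquad\delta\chi'-2B=\frac{\delta^2(3+\delta)}{4(1+\delta)^3}.$$
For $\delta>0$ it follows that $(\delta\chi'-2B)^2<4B(A-\chi)$, since this reduces to
$$(3+\delta)^2<4(1+\delta)(4+5\delta+5\delta^2+2\delta^3).$$

Put $w=\sqrt{1+u}-1$, so that $u=2w+w^2$. We have $\sigma/(1-e^{-\sigma})\le e^{\sigma/2}=1+w$, and $\chi$ is increasing and concave. Lemma S.1 and the discriminant bound give
$$s\,\partial_s\delta\le\chi(\delta)+\delta\chi'(\delta)w<A+Bu.$$
Let $\Psi=\frac14(f-Ae^{-\delta})$. Then $\partial_x\Psi=e^{-\delta}Bu$, and the last inequality becomes
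$$s\,\partial_sf<f-4\Psi+\partial_x\Psi .$$
The function $\Psi$ is bounded and vanishes at $x=0$. Integration by parts yields
$$r\mathsf q'<\mathsf q+(K-4)\,\mathsf E\Psi.$$

Here $\Psi\ge0$, because $B\ge0$. Also $A\ge\chi\ge f$, because $\chi'\ge(1+\delta)^{-1}\ge e^{-\delta}$. This gives $\Psi\le f^2/4$.

It remains to show $\mathsf Ef^2\le2\mathsf q^2$, which is a case of Berwald's inequality. The concave function $f-K\mathsf qx$ vanishes at zero and has mean zero. So it changes sign once, from positive to negative. Its integral against the increasing function $f+K\mathsf qx$ is therefore nonpositive, that is, $\mathsf Ef^2\le\mathsf E(K\mathsf qx)^2=2\mathsf q^2$. ∎

### S.1.3. Proof of (2.3)

Put $\kappa_s=s/(1-e^{-s})\le1+s$. Lemma S.1 and concavity of $\chi$ give
$$r\mathsf q'\le\kappa_s\,\mathsf E[e^{-\delta}\chi(\delta)]\le\kappa_s\,\mathsf E[\delta e^{-\delta}]\le\kappa_s\,\mathsf q.\tag{S.3}$$
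Below, $C$ is an absolute constant and $K$ is large.

**Case 1: $s\le\frac14\log K$.** Let $u_0=e^s-1$ and $\rho=u_0/K$. Lemma S.1 gives $u\le u_0$, $\delta\le u_0x$ and $1+u\ge e^s(1-u_0^2x)$. Integrating, and using $f\ge\delta-\delta^2/2$, we find
$$u_0x-\tfrac12(1+e^s)u_0^2x^2\le f\le u_0x .$$
Consequently
$$\rho(1-2\rho-u_0\rho)\le\mathsf q\le\rho,\qquad\mathsf Ef^2\ge2\rho^2-Ce^s\rho^3,\qquad\mathsf Ef^3\le6\rho^3.$$
Since $e^{-\delta}\chi(\delta)\le f-f^2+Cf^3$, we obtain
$$\frac{r\mathsf q'}{\mathsf q}\le\kappa_s(1-2\rho+Ce^s\rho^2),\qquad\frac{\mathsf q}r\ge\frac{u_0}s(1-2\rho-u_0\rho).$$
Now $u_0/(s\kappa_s)\ge1+s^2/12$, while $u_0\rho+e^s\rho^2\le Cs^2K^{-1/4}$. Hence $r\mathsf q'/\mathsf q<\mathsf q/r$.

**Case 2: $\frac14\log K\le s\le\log^2K$.** Monotonicity and Case 1 give $\mathsf q\ge K^{-3/4}/3$. So $\mathsf q/r\ge K^{1/4}/(3\log^2K)>\kappa_s$, and (S.3) applies.

**Case 3: $s\ge\log^2K$.** By (S.1),
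$$1-\mathsf q\le\tfrac K2\,\mathbb E\sqrt{\zeta_1\zeta_2}=\tfrac K2e^{-s/4}.$$
Using $\delta e^{-\delta}\le e^{-\delta/2}$ in (S.3) gives $r\mathsf q'\le(1+s)\sqrt{1-\mathsf q}<\frac12<\mathsf q$. ∎

## S.2. Proof of Proposition 3.3

For symmetric $n\times n$ matrices write $A[i,j]=v_i^\top Av_j$. With independent $J,J'\sim p$, we have $\mathbb E\,A[J,J']B[J,J']=\operatorname{tr}AB$. Define
$$\mathcal T(A,B,C)=\mathbb E\,A[J,J']\,B[J,J']\,C[J,J'].$$

### S.2.1. Necessity

Let $c=R^{1/2}v_J$, and observe $tc$ plus a standard Brownian motion. Let $\bar c_t$, $C_t$ and $\kappa_t$ be the posterior mean, covariance and third cumulant of $c$. With $\beta$ the innovation Brownian motion,
$$d\bar c=C\,d\beta,\qquad dC=\kappa\,d\beta-C^2dt.$$
The first three derivatives of $2\psi(tR)$ are therefore $\mathbb E|\bar c_t|^2$, $\mathbb E\operatorname{tr}C_t^2$ and $\mathbb E[\|\kappa_t\|_F^2-2\operatorname{tr}C_t^3]$. At $t=0$ they give
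$$\psi(tR)=\frac{t^2}4\operatorname{tr}R^2+\frac{t^3}{12}\big(\mathcal T(R,R,R)-2\operatorname{tr}R^3\big)+o(t^3).$$
Since $\psi_a(r)=r^2/4+ar^3/6+O(r^4)$, the second assertion of the proposition follows. The expansion also shows that $\mathsf q'(0)=1$.

### S.2.2. Technical lemmas

**Lemma S.2.** *Let $p_*=\min_kp_k$. If $A,B,C$ are nonnegative nondecreasing functions of one symmetric matrix, then*
$$\mathcal T(A,B,C)\le(1/p_*-2)\operatorname{tr}ABC.$$
*Moreover $1/p_*-3<\Lambda(p)\le1/p_*-2$, with equality on the right for equal weights.*

*Proof.* By the Schur product theorem, $\mathcal T$ is increasing in each positive semidefinite argument. For $A\succeq0$,
$$\mathcal T(A,I,I)=\sum_ip_iA[i,i](1/p_i-2)\le(1/p_*-2)\operatorname{tr}A.$$
Write $A,B,C$ as nonnegative combinations of nested spectral projections. In each term, replace the two larger projections by $I$. This proves the first claim and the upper bound.

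For the lower bound, take $A=v_kv_k^\top$ with $p_k=p_*$. The ratio defining $\Lambda$ is then $1/p_*+1/(1-p_*)-4$. For equal weights, take $A=I$. ∎

From now on let $\lambda=2+2a\ge\Lambda(p)$, and define the strictly convex function
$$h(z)=\int_0^z\frac{z-x}{1+\lambda x+\lambda x^2}\,dx,\qquad0\le z\le1.$$

**Lemma S.3.** *Let $\gamma$ be a symmetric coupling of $p$ with itself, with positive entries. Suppose that $Z=\sum\gamma_{ij}v_iv_j^\top$ is positive semidefinite. Then $\mathrm{KL}(\gamma\|p\otimes p)\ge\operatorname{tr}h(Z)$.*

*Proof.* We have $Z\preceq I$ and $\gamma_{ij}=p_ip_j(1+Z[i,j])$. Taylor's formula gives
$$\mathrm{KL}(\gamma\|p\otimes p)=\int_0^1(1-\tau)\,\mathbb E\frac{Z[J,J']^2}{1+\tau Z[J,J']}\,d\tau.$$
Use $x^2/(1+\tau x)\ge2xy-(1+\tau x)y^2$ with $y=B[J,J']$ and $B=Z(I+\tau\lambda Z)^{-1}$. The expectation is then at least
$$2\operatorname{tr}BZ-\operatorname{tr}B^2-\tau\,\mathcal T(B,B,Z).$$
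Both $B$ and $Z-B$ are nondecreasing functions of $Z$, and $1/p_*-2<\lambda+1$. By Lemma S.2,
$$\mathcal T(B,B,Z)=\mathcal T(B,B,B)+\mathcal T(B,B,Z-B)\le\lambda\operatorname{tr}B^3+(\lambda+1)\operatorname{tr}B^2(Z-B).$$
With $x=\tau z$, each eigenvalue $z$ of $Z$ thus contributes at least
$$\frac{z^2}{1+\lambda x}\Big(1-\frac{\lambda x^2}{(1+\lambda x)^2}\Big)\ge\frac{z^2}{1+\lambda x+\lambda x^2}.$$
Integrating in $\tau$ proves the lemma. ∎

**Lemma S.4.** *For $0<z\le1$,*
$$j_a(z):=\int_0^z\frac{(z-x)(1-x)}{(1+z-2x)(1+ax)^2}\,dx<h(z).$$

*Proof.* Put $w(x)=(1-x)/(1+x)$. Integration gives $j_0(z)=\frac14[z-(1-z)^2\operatorname{artanh}z]$. So $j_0(0)=j_0'(0)=0$ and, using $\operatorname{artanh}z\ge z$,
$$j_0''(z)=\frac12\Big[\frac1{1+z}+\frac1{(1+z)^2}-\operatorname{artanh}z\Big]\le w(z).$$
Hence the function $(z-x)\big[\frac{1-x}{1+z-2x}-w(x)\big]$ has nonpositive integral over $x\in[0,z]$. It is negative for $x<z/3$ and positive for $x>z/3$. Its integral against the decreasing weight $(1+ax)^{-2}$ is therefore also nonpositive.

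Finally, $(1+ax)^2/w(x)>(1+2ax)(1+2x+2x^2)\ge1+\lambda x+\lambda x^2$ for $0<x<1$. ∎

### S.2.3. A transport inequality

For $\Theta\succeq0$ put $k_{ij}=\exp\big(-\frac12(v_i-v_j)^\top\Theta(v_i-v_j)\big)$. For a positive probability vector $\pi$ with entropy $H(\pi)$, define
$$G(\pi,\Theta)=\max_{w\in\mathbb R^K}\Big\{\pi\cdot w-\frac12\sum_{ij}k_{ij}e^{w_i+w_j}+\frac12\Big\}.$$
The objective is strictly concave, and $G$ is smooth. At the maximizer, $\gamma_{ij}=k_{ij}e^{w_i+w_j}$ is a coupling of $\pi$ with itself. It is a positive semidefinite matrix, because $k$ is a Gaussian kernel.

We have $-H(\pi)\le G\le0$ and $G(\pi,0)=-H(\pi)$. Differentiating the optimality condition gives
$$\nabla_\pi^2G=(\operatorname{diag}\pi+\gamma)^{-1},\qquad\partial_\Theta G[\Delta]=\frac14\sum_{ij}\gamma_{ij}(v_i-v_j)^\top\Delta(v_i-v_j).$$

Set $\mathcal E(\Theta)=2[G(p,\Theta)+H(p)]$. For the optimal coupling and its matrix $Z$,
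$$\mathcal E(\Theta)=\operatorname{tr}\Theta(I-Z)+\mathrm{KL}(\gamma\|p\otimes p).$$
Suppose that $\Theta$ has eigenvalues $\vartheta_l$. Apply Lemma S.3, and then convexity of $h$ in the eigenbasis of $\Theta$. This gives
$$\mathcal E(\Theta)\ge\sum_l\min_{0\le z\le1}\{\vartheta_l(1-z)+h(z)\}.\tag{S.4}$$

Let $\mathcal I(R)=\frac12\operatorname{tr}R-\psi(R)$ be the mutual information of the channel, and put $c(b)=b^2+(1-b)^2$.

**Lemma S.5.** *For $0=R_0\preceq R_1\preceq\dots\preceq R_m$ and real numbers $b_1,\dots,b_m$,*
$$\mathcal E\Big(\sum_jb_j^2(R_j-R_{j-1})\Big)\le2\sum_jc(b_j)\big[\mathcal I(R_j)-\mathcal I(R_{j-1})\big].$$

*Proof.* Reveal $J$ in $m$ stages, each of unit duration. In stage $j$, put $\Delta=R_j-R_{j-1}$ and $b=b_j$, and observe $t\Delta^{1/2}v_J$ plus a new Brownian motion. The posterior satisfies
$$d\pi_i=\pi_i\,x_i\cdot d\beta,\qquad x_i=\Delta^{1/2}(v_i-\bar v).$$
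Let $\Theta_t$ start at the argument of $\mathcal E$ above and decrease at rate $b^2\Delta$ during this stage. It reaches zero at the end of the last stage.

Put $\Sigma_1=\sum_i\pi_i|x_i|^2$ and $\Sigma_2=\sum_{ij}\gamma_{ij}\,x_i\cdot x_j$. For a positive definite matrix $A$ we have $y^\top A^{-1}y\ge2y\cdot y'-y'^\top Ay'$. Apply this in each coordinate of $x_i$, with $A=\operatorname{diag}\pi+\gamma$, $y=(\pi_ix_i)_i$ and $y'=(bx_i)_i$. By Itô's formula, the drift of $G(\pi_t,\Theta_t)$ is at least
$$b\Sigma_1-\frac{b^2}2(\Sigma_1+\Sigma_2)-\frac{b^2}2(\Sigma_1-\Sigma_2)=b(1-b)\Sigma_1 .$$
The drift of $H(\pi_t)$ is $-\Sigma_1/2$. Hence $G+2b(1-b)H$ is a bounded submartingale during the stage.

At the end of stage $j$ we have $\mathbb EH=H(p)-\mathcal I(R_j)$. Sum over the stages, and use $G(\pi,0)=-H(\pi)$ and $c(b)=1-2b(1-b)$. ∎

### S.2.4. Sufficiency

The function $\mathcal D(R)=\psi(R)-\operatorname{tr}\psi_a(R)$ vanishes at zero and tends to $-\infty$ as $a\|R\|\uparrow1$. So it attains its maximum. It suffices to show that no maximizer $R_*$ is nonzero.

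Suppose otherwise, and write $R_*=\sum_lr_le_le_l^\top$ in an orthonormal eigenbasis. Put $\bar q(t)=t/(1-at)$. If $r_l>0$, the first-order condition gives $\bar q(r_l)=e_l^\top F(R_*)e_l<1$.

Take nondecreasing step functions $\beta_l:[0,r_l]\to[\frac12,1]$ with values in a common set $b_1<\dots<b_m$. Apply Lemma S.5 with
$$R_j=\sum_l\big|\{t:\beta_l(t)\le b_j\}\big|\,e_le_l^\top .$$
The numbers $c(b_j)$ increase, and $\mathcal D(R_j)\le\mathcal D(R_*)$. Summation by parts therefore gives
$$\sum_jc(b_j)\big[\mathcal D(R_j)-\mathcal D(R_{j-1})\big]\ge c(b_1)\,\mathcal D(R_*)\ge0 .$$
So we may replace $\psi$ by $\operatorname{tr}\psi_a$ on the right side of Lemma S.5. Together with (S.4), this yields
$$\sum_l\min_{0\le z\le1}\{\vartheta_l(1-z)+h(z)\}\le\sum_l\int_0^{r_l}c(\beta_l)(1-\bar q)\,dt,\qquad\vartheta_l=\int_0^{r_l}\beta_l^2\,dt.\tag{S.5}$$
By uniform approximation, (S.5) also holds for continuous nondecreasing $\beta_l$.

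Terms with $r_l=0$ vanish on both sides. For $r=r_l>0$ and $z\in[0,1]$, consider
$$\beta^z(t)=\frac{1-\bar q(t)}{1-\bar q(t)+(z-\bar q(t))_+},\qquad\vartheta(z)=\int_0^r(\beta^z)^2\,dt>0 .$$
The function $\beta^z$ is continuous and nondecreasing, with values in $[\frac12,1]$.

The minimizer over $z'\in[0,1]$ of $\vartheta(z)(1-z')+h(z')$ is positive and depends continuously on $z$. So for some $z>0$ it equals $z$. Take $\beta_l=\beta^z$ for this $z$. Then
$$\int_0^rc(\beta_l)(1-\bar q)\,dt-\vartheta_l(1-z)=\int_0^r\big[\beta_l^2(z-\bar q)+(1-\beta_l)^2(1-\bar q)\big]\,dt.$$
The integrand is nonpositive where $\bar q\ge z$. Where $\bar q<z$, it equals $(z-\bar q)(1-\bar q)/(1+z-2\bar q)$. Since $dt=d\bar q/(1+a\bar q)^2$, the integral is at most $j_a(z)$, which is less than $h(z)$ by Lemma S.4.

Thus every term with $r_l>0$ on the right of (S.5) is strictly smaller than the corresponding term on the left. This contradiction proves Proposition 3.3. ∎
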